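\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\begin{center}
{\LARGE\bf Sasakian embeddings into spheres:\\[2mm] a short proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

{\small
\hspace{0.1\linewidth}
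\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract} \\
Ornea and Verbitsky proved that every compact Sasakian manifold
can be CR-embedded, together with its Reeb field, in a Sasakian
sphere whose cone is $\C^N\setminus 0$. We give a short proof
which takes place on the K\"ahler cone and uses no orbifolds,
no Vaisman manifolds and no deformation of the Reeb field.
One $L^2$-estimate embeds the cone in $\C^N\setminus 0$.
A power of its radius is then extended smoothly, and made
strictly plurisubharmonic by adding the squared moduli of the
equations of the cone, all brought to the same degree.
\end{minipage}
}

\tableofcontents

\section{Introduction}

A Sasakian manifold is the link of a K\"ahler cone. The basic
examples are spheres in $\C^N\setminus 0$ and their intersections
with invariant complex submanifolds. They correspond, in K\"ahler
geometry, to the projective space and its submanifolds.

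\medskip

Is every compact Sasakian manifold such an intersection?

\medskip

Ornea and Verbitsky showed in \cite{OV1} that it is, provided that
the sphere is allowed to depend on the manifold. Their proof has two
parts. First, the cone is embedded in $\C^N\setminus 0$, by means of
the embedding theorem for Vaisman manifolds \cite{OV2}. Second, its
K\"ahler potential is extended. For this they pass to a quasi-regular
Reeb field and extend a K\"ahler form from a suborbifold of a weighted
projective space. This argument, suggested by Demailly, uses the
orbifold $\partial\bar\partial$-lemma, a function with logarithmic
poles from \cite{DP}, and the regularized maximum.

Van Coevering \cite[Theorem 3.1]{vC} later gave a proof adapted to
cones, in which the CR-embedding requires the first Betti number to
vanish. Marinescu and Yeganefar \cite{MY} obtained CR-embeddings in
$\C^N$ by $L^2$-methods, and Herrmann, Hsiao and Li
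\cite[Corollary 1.8]{HHL} obtained equivariant ones from Szeg\H{o}
kernel asymptotics. Loi and Placini \cite{LP} approximate a given
Sasakian structure by structures induced from weighted spheres.

\medskip

We keep the two-part plan of \cite{OV1}, and prove both parts directly
on the cone. The main simplification is in the second part, which
becomes a single formula:
\begin{equation}\label{formula}
R^k \;=\; u + C\sum_j |P_j|^2\rho^{\,k-2\mu_j},\qquad C\gg 0 .
\end{equation}
Here the $P_j$ are equations of the cone, of weights $\mu_j$, the
function $\rho$ is the weighted radius of $\C^N\setminus 0$, and $u$
is {\em any} smooth positive homogeneous extension of the $k$-th power
of the radius of the cone. The required sphere is $\{R=1\}$.
All the terms have the same degree, so plurisubharmonicity
is checked on a compact set and nothing has to be glued. The weights
may be irrational, so irregular Reeb fields need no separate treatment.

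Adding squares of defining functions is a classical way to gain
positivity {\em near} a submanifold; see \cite{Ri}, and \cite{CGZ} for
general extension theorems. What we use is that, after
homogenization, the added term is also strictly plurisubharmonic
everywhere {\em away} from the cone. It thus does the work of both the
logarithmic poles and the maximum in Demailly's argument.

The first part is an application of the standard $L^2$-method. The
complete metric is of the kind used on hyperconcave ends by Marinescu
and Dinh \cite{MD}, and the splitting of functions into weights is as
in \cite{vC, DS}. We give it in full, so that no embedding theorem is
quoted. Apart from elementary facts, we rely on the $L^2$-existence
theorem for $\bar\partial$ and on the theorems of Remmert--Stein and
Cartan, which are stated where they are used.

\medskip

The result to be proved is the following.

\begin{theorem}[\cite{OV1}]\label{main}
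For every compact Sasakian manifold $W$ there exist a Sasakian manifold
$S$, diffeomorphic to $S^{2N-1}$ and with K\"ahler cone biholomorphic
to $\C^N\setminus 0$, and a CR-embedding $W\hookrightarrow S$ which is
isometric and intertwines the Reeb flows.
\end{theorem}

In Section \ref{sec:embedding} we reduce Theorem \ref{main} to an
extension theorem, which is proved in Section \ref{sec:extension}.

\section{Background on Sasakian manifolds and their cones}

We fix the notation, and refer to \cite{BG} for the basic facts
recalled after the next definition.

\begin{definition}
A Riemannian manifold $(W,g)$ of dimension $2n-1$ is {\bf Sasakian} if
its cone $X=W\times\R^{>0}$ carries a complex structure $J$, preserved
by the dilations, for which $dr\otimes dr+r^2g$ is K\"ahler. We identify
$W$ with the hypersurface $\{r=1\}$, which gives its CR-structure.
\end{definition}

The K\"ahler form of $X$ is $\omega=\frac12\ddb\, r^2$. The {\bf Euler
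field} $E=r\partial_r$ and the {\bf Reeb field} $\xi=JE$ are real
holomorphic and commute, and $\xi$ is Killing and tangent to $W$. For
compact $W$ they generate a holomorphic action $\gamma_s$, $s\in\C$, of
the additive group $\C$. Real values of $s$ give the dilations, and
imaginary values give the Reeb flow.

\begin{definition}
A {\bf flow} on a complex manifold is a holomorphic action $\gamma_s$
of $\C$. A real function $u$ has {\bf degree} $k$ if
$u\circ\gamma_s=e^{k\Re s}u$. A holomorphic function $f$ has
{\bf weight} $\mu\in\R$ if $f\circ\gamma_s=e^{\mu s}f$.
\end{definition}

Thus $r$ has degree $1$. We write
$L_u(v)=\sum u_{z_i\bar z_j}v_i\bar v_j$ for the Levi form of $u$, and
abbreviate ``plurisubharmonic'' to ``psh''.

\begin{lemma}\label{homog}
Let $u>0$ be a smooth function of degree $k>0$, and $x$ a point.
\begin{itemize}
\item[(i)] $u$ is strictly psh at $x$ if and only if $L_u$ is positive
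definite on the hyperplane $\ker\partial u$ at $x$.
\item[(ii)] In this case $|f|^2u^a$ is strictly psh at $x$, for every
$a>0$ and every holomorphic $f$ of weight $\mu\geq0$ with $f(x)\neq0$.
In particular, so is $u^a$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $k>0$, the generator of the flow does not vanish. Choose
holomorphic coordinates $(\tau,\zeta)$ centered at $x$ in which the
flow translates $\tau$. Then
\begin{equation}\label{box}
\log u=k\Re\tau+c(\zeta),\qquad u^{-1}L_u=L_c+|\partial\log u|^2 .
\end{equation}
The form $L_c$ has $\partial/\partial\tau$ in its kernel. The form
$|\partial\log u|^2$ is positive on $\partial/\partial\tau$, and its
kernel is the complementary hyperplane $\ker\partial u$. Hence both
conditions in (i) say that $c$ is strictly psh as a function of
$\zeta$. Passing from $u$ to $|f|^2u^a$ replaces $k$ by $ak+2\mu>0$
and $c$ by $ac+\log|f(0,\zeta)|^2$, whose Levi form is $aL_c$.
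This gives (ii).
\end{proof}

\begin{example}\label{sphere}
Given real numbers $\lambda_1,\dots,\lambda_N>0$, consider
$V=\C^N\setminus0$ with the {\bf diagonal flow}
\[
\gamma_s(z)=(e^{\lambda_1s}z_1,\dots,e^{\lambda_Ns}z_N).
\]
Let $\Sigma$ be the unit sphere. The map $(t,z)\mapsto\gamma_t(z)$ is a
diffeomorphism $\R\times\Sigma\to V$, and $\gamma_{\ii t}$ preserves
$\Sigma$. So there is a unique function $\rho$ of degree $1$ which
equals $1$ on $\Sigma$, and it is smooth and positive. As $\rho-1$ and
$|z|^2-1$ both define the unit ball, their Levi forms on the complex
tangent spaces of $\Sigma$ differ by a positive factor. By Lemma
\ref{homog}\,(i), $\rho$ is strictly psh along $\Sigma$, and therefore
on all of $V$.
\end{example}

\section{The embedding theorem}\label{sec:embedding}

Let $W$ be a compact Sasakian manifold and $X$ its cone,
$\dim_\C X=n$. We produce holomorphic functions on $X$ with the
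$L^2$-existence theorem of H\"ormander, Andreotti--Vesentini and
Demailly. The form we need is \cite[Ch.~VIII, Theorem 6.1]{D}, applied
to $(n,1)$-forms with values in the anticanonical bundle.

\begin{theorem}[\cite{D}]\label{L2}
Let $Y$ be an $n$-dimensional complex manifold which admits a complete
K\"ahler metric. Let $\omega$ be any K\"ahler form on $Y$, and $\phi$
a smooth function with $\ddb\phi+\Ric(\omega)\geq\omega$. Then every
smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form is
$\bar\partial b$ for a smooth function $b$ with
$\int_Y|b|^2e^{-\phi}\omega^n<\infty$.
\end{theorem}

\begin{proposition}\label{jets}
Arbitrary holomorphic $1$-jets at two distinct points $p,q\in X$ are
realized by a finite sum of holomorphic functions of positive weights.
\end{proposition}

\begin{proof}
{\em Step 1: a potential on $Y=X\setminus\{p,q\}$.}
In the coordinates of \eqref{box}, we have
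$\log r=\Re\tau+c(\zeta)$ with $c$ strictly psh in $\zeta$. Since
$\gamma_s^*\omega=e^{2\Re s}\omega$, the density of $\omega^n$ has the
form $e^{2n\Re\tau+c_1(\zeta)}$, so $\Ric(\omega)=-\ddb c_1(\zeta)$.
Hence, locally,
\begin{equation}\label{ricci}
\ddb\log r\geq0,\qquad A\,\ddb\log r+\Ric(\omega)\geq0
\end{equation}
for all large $A$. These forms are dilation-invariant and $W$ is
compact, so \eqref{ricci} holds on all of $X$ for large $A$.

Take disjoint coordinate balls centered at $p$ and $q$. Let $\ell$ be
equal to $(n+1)\chi\log|z|^2$ in each ball and to $0$ elsewhere, where
$\chi$ is a cut-off function equal to $1$ near the center. Then
$\ddb\ell\geq-B\omega$ on $Y$ for some constant $B$. Put
\[
\phi_0=A(\log r+r^2),\qquad \phi=\phi_0+\ell ,
\]
where $A\geq\max(2n,B+1)$ satisfies \eqref{ricci}. On $Y$ we have
$\ddb\phi\geq\omega$ and $\ddb\phi+\Ric(\omega)\geq\omega$.

The function $\phi:Y\to\R$ is proper: it tends to $-\infty$ at $p$, at
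$q$ and as $r\to0$, and to $+\infty$ as $r\to\infty$. Choose $h$ with
$h'(t)=t+\sqrt{1+t^2}$, so that $h'>0$ and
$h''\geq\frac1{2(1+t^2)}$. Then $\ddb\, h(\phi)$ is a K\"ahler form, for
which the proper function $\operatorname{arsinh}\phi$ has bounded
gradient. It is therefore complete, and Theorem \ref{L2} applies to
$(Y,\omega,\phi)$.

\smallskip

{\em Step 2: interpolation.}
Let $a$ be a smooth compactly supported function on $X$, holomorphic
near $p$ and $q$, with the prescribed jets. Solve
$\bar\partial b=\bar\partial a$ on $Y$ by Theorem \ref{L2}. In a
punctured neighbourhood of $p$ or $q$, the function $b$ is holomorphic
and $|b|^2|z|^{-2n-2}$ is integrable. So $b$ extends holomorphically
across $p$ and $q$, with zero $1$-jets. As $\ell$ is bounded above,
$a-b$ belongs to the Hilbert space $H$ of holomorphic functions in
$L^2(X,e^{-\phi_0}\omega^n)$. Thus the continuous map
$j:H\to\C^{2n+2}$, which takes the $1$-jets at $p$ and $q$, is onto.

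\smallskip

{\em Step 3: weights.}
The closure of the Reeb flow in the isometry group of $W$ is a compact
torus $T$. It acts on $X$ preserving $J$, $r$ and $\omega$, hence acts
continuously and unitarily on $H$. By Fourier expansion on $T$, its
eigenvectors span a dense subspace of $H$. The image of this subspace
under $j$ is a dense linear subspace of $\C^{2n+2}$, that is, all of it.

An eigenvector $f\neq0$ satisfies $f\circ\gamma_s=e^{\mu s}f$ for some
$\mu\in\R$ and all imaginary $s$, hence for all $s$ by the identity
theorem. Its norm is finite, so
$\int_0^1r^{2\mu-A+2n-1}dr<\infty$. This gives $2\mu>A-2n\geq0$.
\end{proof}

\begin{proposition}\label{cone}
There is a closed holomorphic embedding $F:X\hookrightarrow
V=\C^N\setminus0$ which intertwines the flow of $X$ with a diagonal flow.
\end{proposition}

\begin{proof}
By Proposition \ref{jets} and compactness, finitely many functions of
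positive weights form a map $F:X\to\C^N$ which has no zero and has
injective differential at the points of $W$. It intertwines the flows,
so the same holds on all of $X$. Since the weights are positive,
$|F|\to0$ as $r\to0$ and $|F|\to\infty$ as $r\to\infty$, uniformly.
Thus $F:X\to V$ is a proper immersion.

It follows that $\{(x,y)\in W\times X:\ F(x)=F(y),\ x\neq y\}$ is
compact, because $F$ is proper and locally injective. By Proposition
\ref{jets}, finitely many further functions of positive weights
separate all these pairs. Append them to $F$. The new map is still a
proper immersion. It is injective, since any pair of points can be
dilated into $W\times X$.
\end{proof}

The spheres we use are given by the next lemma; compare
\cite[Section 3]{OV1}.

\begin{lemma}\label{level}
Let $V$ carry a diagonal flow, and let $R>0$ be a smooth function of
degree $1$ on $V$ with $R^2$ strictly psh. Then $S=\{R=1\}$ is
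diffeomorphic to $S^{2N-1}$. It is a Sasakian manifold with cone
$(V,\frac12\ddb R^2)$ and Reeb flow $\gamma_{\ii t}$.
\end{lemma}

\begin{proof}
The map $z\mapsto\gamma_{-\log R(z)}(z)$ is a diffeomorphism
$\Sigma\to S$. The dilations identify $V$ with $S\times\R^{>0}$, and
their generator $E$ with $R\,\partial_R$. Put $\xi=JE$ and
$\theta=-d(R^2)\circ J$. The K\"ahler form
$\omega_R=\frac12\ddb R^2$ equals $\frac14d\theta$. The form $\theta$ is
$\xi$-invariant and $\theta(\xi)=2R^2$, so Cartan's formula gives
$\omega_R(\xi,\cdot)=-R\,dR$. For the K\"ahler metric $g_R$ this reads
$g_R(E,\cdot)=R\,dR$. Since also $\gamma_t^*g_R=e^{2t}g_R$ for real $t$,
we get $g_R=dR\otimes dR+R^2\,g_R|_S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $X$ with its image in $V$ under Proposition \ref{cone}. By
Theorem \ref{extension} below, $r$ is the restriction of a function $R$
as in Lemma \ref{level}. Then $X\subset V$ is a holomorphic isometric
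embedding of K\"ahler cones which commutes with the flows, and
$W=X\cap S$. Therefore $W\subset S$ is an isometric CR-embedding which
intertwines the Reeb flows.
\end{proof}

\section{K\"ahler potentials extended from a subcone}\label{sec:extension}

In this section $V=\C^N\setminus0$ carries a diagonal flow, $\Sigma$ and
$\rho$ are as in Example \ref{sphere}, and $X\subset V$ is any closed,
flow-invariant complex submanifold of dimension $n\geq1$.

\begin{theorem}\label{extension}
Let $r>0$ be a smooth function of degree $1$ on $X$ with $r^2$ strictly
psh. Then $r$ extends to a smooth function $R>0$ of degree $1$ on $V$
with $R^2$ strictly psh.
\end{theorem}

\subsection{Equations of the cone}

We use two classical theorems, for which see \cite{GR}. By the
Remmert--Stein theorem, an analytic subset of $\C^N\setminus0$ of pure
positive dimension has analytic closure in $\C^N$. By Cartan's Theorem
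A, the ideal sheaf of an analytic subset of $\C^N$ is generated at every
point by entire functions. The next lemma is the usual deduction of
Chow's theorem from them, with real weights.

\begin{lemma}\label{equations}
There are polynomials $P_1,\dots,P_m$, of weights
$\mu_1,\dots,\mu_m\geq0$, which vanish on $X$ and have the following
property. If $z\in V$, $v\in\C^N$ and $P_j(z)=d_zP_j(v)=0$ for all $j$,
then $z\in X$ and $v\in T_zX$.
\end{lemma}

\begin{proof}
Consider all polynomials which have a weight and vanish on $X$. By
Hilbert's basis theorem, the ideal $I$ they span is generated by
finitely many of them, $P_1,\dots,P_m$.

Let $f$ be an entire function vanishing on $X$. Grouping its Taylor
series by weights, write $f=\sum_\mu f_\mu$. Since all $\lambda_i>0$,
only finitely many monomials have weight below a given bound. For
$x\in X$ and $t\in\R$ we have
$\sum_\mu e^{\mu t}f_\mu(x)=f(\gamma_t x)=0$. If $\mu_0$ were the least
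weight with $f_{\mu_0}(x)\neq0$, dividing by $e^{\mu_0t}$ and letting
$t\to-\infty$ would give a contradiction. So every $f_\mu$ lies in $I$.

If $P_j(z)=d_zP_j(v)=0$ for all $j$, the same equalities hold for every
element of $I$, and hence for every such $f$. By the two theorems
above, these $f$ generate the ideal of $X$ at $z$. Thus $z\in X$ and
$v\in T_zX$.
\end{proof}

\subsection{Proof of the extension theorem}

Fix $k>0$ larger than all the $2\mu_j$, and put
\[
G=\sum_j|P_j|^2\rho^{\,k-2\mu_j}.
\]
This is a smooth non-negative function of degree $k$ on $V$, which
vanishes on $X$. Where $P_j\neq0$, the $j$-th summand is strictly psh,
by Lemma \ref{homog}\,(ii). Where $P_j=0$, its Levi form is
$\rho^{\,k-2\mu_j}|dP_j(v)|^2$. By Lemma \ref{equations}, for $z\in V$
and $v\neq0$,
\begin{equation}\label{LG}
L_G(v)\geq0 \text{ at } z,\quad
\text{with equality only if } z\in X \text{ and } v\in T_zX .
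\end{equation}

Next we extend $r^k$, without regard to its Levi form. Being invariant
under dilations, $X$ meets $\Sigma$ transversally, in a compact
submanifold. Extend $r^k$ from $X\cap\Sigma$ to a smooth positive
function on $\Sigma$. Average it over the closure of
$\{\gamma_{\ii t}:t\in\R\}$ in $U(N)$; this group preserves
$X\cap\Sigma$ and $r$. Using the dilations, we obtain a smooth function
$u>0$ of degree $k$ on $V$ with $u|_X=r^k$.

Consider the compact set
\[
K=\{(z,v):\ z\in\Sigma,\ |v|=1,\ L_u(v)\leq0\text{ at }z\}.
\]
By Lemma \ref{homog}\,(ii), $r^k$ is strictly psh on $X$, so $K$
contains no tangent vector of $X$. By \eqref{LG}, $L_G>0$ on $K$.
Therefore $L_u+CL_G>0$ on $K$ for a large constant $C>0$. For a unit
vector at a point of $\Sigma$ which is not in $K$, the same inequality
holds because $L_u>0$ and $L_G\geq0$ there. Thus $u+CG$ is strictly psh
along $\Sigma$ and, having degree $k$, on all of $V$.

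Put $R=(u+CG)^{1/k}$, as in \eqref{formula}. This function is smooth,
positive, of degree $1$, and equal to $r$ on $X$. By Lemma
\ref{homog}\,(ii), $R^2$ is strictly psh. This proves Theorem
\ref{extension}, and with it Theorem \ref{main}. \qed

{\small
\begin{thebibliography}{HHL}

\bibitem[BG]{BG} C. P. Boyer, K. Galicki,
{\em Sasakian geometry}, Oxford University Press, 2008.

\bibitem[CGZ]{CGZ} D. Coman, V. Guedj, A. Zeriahi,
{\em Extension of plurisubharmonic functions with growth control},
J. Reine Angew. Math. {\bf 676} (2013), 33--49.

\bibitem[D]{D} J.-P. Demailly,
{\em Complex analytic and differential geometry}, online book,
Institut Fourier, 2012. See also {\em Estimations $L^2$ pour
l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe
semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete},
Ann. Sci. \'Ecole Norm. Sup. {\bf 15} (1982), 457--511.

\bibitem[DP]{DP} J.-P. Demailly, M. P\u{a}un,
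{\em Numerical characterization of the K\"ahler cone of a compact
K\"ahler manifold}, Ann. of Math. {\bf 159} (2004), 1247--1274.

\bibitem[DS]{DS} S. Donaldson, S. Sun,
{\em Gromov--Hausdorff limits of K\"ahler manifolds and algebraic
geometry, II}, J. Differential Geom. {\bf 107} (2017), 327--371.

\bibitem[GR]{GR} R. C. Gunning, H. Rossi,
{\em Analytic functions of several complex variables},
Prentice-Hall, 1965.

\bibitem[HHL]{HHL} H. Herrmann, C.-Y. Hsiao, X. Li,
{\em Szeg\H{o} kernels and equivariant embedding theorems for CR
manifolds}, arXiv:1710.04910.

\bibitem[LP]{LP} A. Loi, G. Placini,
{\em Any Sasakian structure is approximated by embeddings into spheres},
arXiv:2210.00790.

\bibitem[MD]{MD} G. Marinescu, T.-C. Dinh,
{\em On the compactification of hyperconcave ends and the theorems of
Siu--Yau and Nadel}, Invent. Math. {\bf 164} (2006), 233--248.

\bibitem[MY]{MY} G. Marinescu, N. Yeganefar,
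{\em Embeddability of some strongly pseudoconvex CR manifolds},
Trans. Amer. Math. Soc. {\bf 359} (2007), 4757--4771.

\bibitem[OV1]{OV1} L. Ornea, M. Verbitsky,
{\em Embeddings of compact Sasakian manifolds},
Math. Res. Lett. {\bf 14} (2007), 703--710; arXiv:math/0609617.

\bibitem[OV2]{OV2} L. Ornea, M. Verbitsky,
{\em Locally conformal K\"ahler manifolds with potential},
Math. Ann. {\bf 348} (2010), 25--33.

\bibitem[Ri]{Ri} R. Richberg,
{\em Stetige streng pseudokonvexe Funktionen},
Math. Ann. {\bf 175} (1968), 257--286.

\bibitem[vC]{vC} C. van Coevering,
{\em Examples of asymptotically conical Ricci-flat K\"ahler manifolds},
Math. Z. {\bf 267} (2011), 465--496; arXiv:0812.4745.

\end{thebibliography}
}

\end{document}
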